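# A short proof of the Liechty–Nguyen–Remenik formula for the maximum of the Airy process with wanderers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liechty, Nguyen and Remenik showed that the distribution function of the maximum of the Airy process with wanderers minus a parabola is the Fredholm determinant of an explicit Hankel kernel. We prove this directly from the definition of the process, by inclusion–exclusion, optional stopping and dominated convergence. No continuum statistics formula, trace-norm limit or steepest descent estimate is needed. We also give short proofs of their two companion theorems, on Painlevé II and on the KPZ fixed point.

## 1. Introduction

### 1.1 The theorem

Let $a=(a_1,\dots,a_l)$ and $b=(b_1,\dots,b_m)$ be lists of positive numbers. Repetitions and empty lists are allowed. (In [LNR], $l=m$, and a parameter is deleted by setting it to $\infty$.) Fix $c>0$ smaller than all the parameters, and put
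$$\Gamma=\{c+\rho e^{\pm i\pi/4}:\rho\ge0\},\qquad [dw]=\frac{dw}{2\pi i},\qquad R(u)=\frac{\prod_k(a_k+u)}{\prod_k(b_k-u)}.$$
All contours are oriented upwards. By Cauchy's theorem, the customary rays at angles $\pm\pi/3$ give the same integrals as $\Gamma$.

The *Airy process with wanderers* $\mathcal A$ was introduced in [BP, AFM] and has continuous paths [CH, D]. It is defined by
$$\mathbb P\big(\mathcal A(t)\le r_t\ \ \forall t\in T\big)=\det(I-K)_{L^2(\{(t,x):\,t\in T,\ x>r_t\})}$$
for finite $T\subset\mathbb R$, where
$$\begin{aligned}K(s,x;t,y)={}&-\frac{\mathbf 1_{s<t}}{\sqrt{4\pi(t-s)}}\,e^{-\frac{(y-x)^2}{4(t-s)}-\frac{(t-s)(x+y)}2+\frac{(t-s)^3}{12}}\\
&+\int_{\Gamma-s}[du]\int_{-\Gamma-t}[dv]\ \frac{e^{u^3/3-xu}}{e^{v^3/3-yv}}\,\frac{R(u+s)}{R(v+t)}\,\frac1{u+s-v-t}.\end{aligned}\tag{1}$$

For an integrable function $\sigma$ on $\Gamma$, define
$$H_\sigma(x,y)=\int_\Gamma\sigma(w)e^{-(x+y)w}[dw],\qquad D[\sigma]=\det(I-H_\sigma)_{L^2(\mathbb R_+)}.$$
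Write $e_r(w)=e^{2w^3/3-2rw}$ and $\Theta_a(w)=\prod_k\frac{a_k+w}{a_k-w}$.

**Theorem 1** ([LNR, Theorem 1]). *For every $r\in\mathbb R$,*
$$F^{a,b}(r):=\mathbb P\Big(\sup_{t\in\mathbb R}\big(\mathcal A(t)-t^2\big)\le r\Big)=D[e_r\Theta_a\Theta_b].$$

When both lists are empty, $\mathcal A$ is the Airy$_2$ process $\mathcal A_2$, and $D[e_r]=F_1(2^{2/3}r)$, where $F_1$ is the Tracy–Widom GOE distribution function [FS]. That case is Johansson's identity [J]. Our proof includes it and does not assume it.

### 1.2 Previous proofs

The only earlier proof of Theorem 1 that I know is the one in [LNR]. It follows Corwin, Quastel and Remenik's proof [CQR] of Johansson's identity, and has four stages:

1. Convert (1) into a path-integral determinant, using [BCR, Theorem 3.3].
2. Take a continuum limit on $[-L,L]$ in trace norm, as in [CQR, Theorem 2].
3. Solve the resulting boundary value problem for the Airy Hamiltonian.
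4. Show by steepest descent that an error operator vanishes in trace norm as $L\to\infty$, as in [CQR, Lemma 1.2].

For $\mathcal A_2$ below a general barrier, Quastel and Remenik [QR] express the answer through Brownian hitting times to the left and right of a splitting point; see also [FV]. Their derivation starts from the outcome of stage 2. In [MQR], such kernels are obtained from the exact solution of TASEP.

Rahman [R] recently proved an analogue of Theorem 1 for finitely many Brownian bridges with outliers at one end, building on [FW]. It does not cover outliers at both ends.

### 1.3 What is new

The contribution is the proof. I borrow the left/right splitting from [QR], and the algebra in Step 2 is in the spirit of [PS, BCR]. The simplification comes from two observations.

- The splitting can be done for a *finite* set of times, directly from (1).
- On $\Gamma$ we have both $\operatorname{Re}u\ge c$ and $\operatorname{Re}u^2\ge c^2$. So one elementary supermartingale bounds the resulting kernel, *uniformly in the set of times*.

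The two trace-norm limits then become a single application of dominated convergence, and there is no error operator.

Section 2 is the complete proof. Besides textbook properties of Brownian motion, it uses two standard facts about determinants defined by their Fredholm series [S].

**(D1)** They are unchanged when the kernel is conjugated by a nonvanishing function. For trace class operators with continuous kernels they equal the operator determinant. The latter is multiplicative, and satisfies $\det(I-AB)=\det(I-BA)$ for Hilbert–Schmidt $A,B$.

**(D2)** If kernels on $\mathbb R_+$ converge pointwise and are all bounded by $Ce^{-\delta(x+y)}$ for some $\delta>0$, their determinants converge. This follows from Hadamard's inequality.

Sections 3 and 4 give short proofs of the other two theorems of [LNR]. They are not needed for Theorem 1.

## 2. Proof of Theorem 1

Brownian motions have transition density $p_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$ unless called standard. Constants may depend on $a,b,c,r$.

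### Step 1. Rewriting the kernel

For $\lambda\ge0$ and $t,x\in\mathbb R$, put
$$\psi_\lambda(t,x)=\int_\Gamma e^{u^3/3-tu^2-(x+\lambda+r)u}R(u)\,[du],\qquad \psi_\lambda(x)=\psi_\lambda(0,x).\tag{2}$$
Define $\phi_\lambda$ in the same way with $1/R(-u)$ in place of $R(u)$, that is, with $a$ and $b$ exchanged. Both families have the following properties.

**(a)** For $s<t$,
$$\psi_\lambda(s,x)=\int_{\mathbb R}p_{t-s}(x-y)\,\psi_\lambda(t,y)\,dy.$$
The integral of the absolute value is finite, and is at most $C_{s,t}\,e^{-c(x+\lambda)}$ if $x\ge0$. To see this, apply $\int p_{t-s}(x-y)e^{-yu}dy=e^{(t-s)u^2-xu}$ to $u$ and to $\operatorname{Re}u$, and use the cubic decay of the exponent in (2).

**(b)** $|\psi_\lambda(t,x)|\le Ce^{-c^2t-c(x+\lambda)}$ for all $t,x\ge0$. This holds because $\operatorname{Re}u\ge c$ and $\operatorname{Re}u^2\ge c^2$ on $\Gamma$.

**(c)** $|\psi_\lambda(x)|\le Ce^{-c(x+\lambda)/2}$ for all real $x$. Indeed, at $t=0$ we may move $\Gamma$ to the line $\operatorname{Re}u=c/2$, on which $e^{u^3/3}$ has Gaussian decay.

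In (1), substitute
$$x\to x+r+s^2,\qquad y\to y+r+t^2,\qquad u\to u-s,\qquad v\to-v-t,$$
and write $\frac1{u+v}=\int_0^\infty e^{-\lambda(u+v)}d\lambda$. With $\gamma(s,x)=e^{(x+r)s+2s^3/3}$, the kernel becomes
$$\frac{\gamma(s,x)}{\gamma(t,y)}\Big(-\mathbf 1_{s<t}\,p_{t-s}(x-y)+\int_0^\infty\psi_\lambda(s,x)\,\phi_\lambda(-t,y)\,d\lambda\Big).$$
Hence, for finite $T$,
$$F_T:=\mathbb P\big(\mathcal A(t)-t^2\le r\ \ \forall t\in T\big)=\det(I+P-\Psi\Phi)_{L^2(T\times\mathbb R_+)},$$
where
$$P(s,x;t,y)=\mathbf 1_{s<t}\,p_{t-s}(x-y),\quad \Psi(s,x;\lambda)=\psi_\lambda(s,x),\quad \Phi(\lambda;t,y)=\phi_\lambda(-t,y).$$

### Step 2. Inclusion–exclusion

Take $T=-T\subset(-L,L)$ with $0\notin T$. Conjugate by $e^{\varepsilon tx}$, where $0<\varepsilon<c/L$. Then $\Psi$ and $\Phi$ are Hilbert–Schmidt by (a). For $s<t$, the $(s,t)$ block of $P$ becomes
$$\int_{\mathbb R}e^{-\varepsilon hx}k(x-z)\cdot k(z-y)e^{-\varepsilon hy}\,dz,\qquad h=\tfrac{t-s}2,\quad k(z)=e^{\varepsilon(s+t)z/2}p_h(z).$$
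This is a product of two Hilbert–Schmidt kernels, so $P$ is trace class. It is also nilpotent, so $\det(I+P)=1$. By (D1),
$$F_T=\det(I-H_T)_{L^2(\mathbb R_+)},\qquad H_T=\Phi(I+P)^{-1}\Psi=\sum_{j=1}^{|T|}(-1)^{j-1}\Phi P^{j-1}\Psi .$$
The conjugation cancels in $H_T$. The kernel $\Phi P^{j-1}\Psi(\lambda,\mu)$ is the sum, over $t_1<\dots<t_j$ in $T$, of
$$\int_{\mathbb R_+^j}\phi_\lambda(-t_1,x_1)\prod_{i<j}p_{t_{i+1}-t_i}(x_i-x_{i+1})\;\psi_\mu(t_j,x_j)\,dx_1\cdots dx_j.\tag{3}$$

Under $\mathbb E_x$, let $(W_t)_{t\in\mathbb R}$ be a two-sided Brownian motion with $W_0=x$. Put
$$U=\phi_\lambda(L,W_{-L}),\qquad V=\psi_\mu(L,W_L).$$
After integrating over $x\in\mathbb R$, the joint density of $W$ at the times $-L,t_1,\dots,t_j,L$ is the product of the heat kernels between consecutive times. By (a), which also gives absolute convergence, (3) therefore equals
$$\int_{\mathbb R}\mathbb E_x\big[UV;\ W_{t_1}>0,\dots,W_{t_j}>0\big]\,dx .$$
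The alternating sum is now inclusion–exclusion:
$$H_T(\lambda,\mu)=\int_{\mathbb R}\mathbb E_x\big[UV;\ W_t>0\text{ for some }t\in T\big]\,dx.\tag{4}$$

### Step 3. A bound uniform in $T$

Let $\tau_T=\min\{t\in T:t>0,\ W_t>0\}$, with $\min\emptyset=\infty$. By (a), $\psi_\mu(t,W_t)$ is a martingale for $t\ge 0$. So $\mathbb E_xV=\psi_\mu(x)$, and optional stopping gives
$$\psi^T_\mu(x):=\mathbb E_x[V;\ \tau_T<\infty]=\mathbb E_x\big[\psi_\mu(\tau_T,W_{\tau_T});\ \tau_T<\infty\big].$$
Define $\phi^T_\lambda$ in the same way from $U$ and the path $(W_{-t})_{t\ge0}$.

The event in (4) is a union $E_-\cup E_+$, according to the sign of $t$. Its indicator is $\mathbf 1_{E_-}+\mathbf 1_{E_+}-\mathbf 1_{E_-}\mathbf 1_{E_+}$, and the two halves of $W$ are independent. Thus
$$H_T(\lambda,\mu)=\int_{\mathbb R}\big(\phi^T_\lambda\psi_\mu+\phi_\lambda\psi^T_\mu-\phi^T_\lambda\psi^T_\mu\big)(x)\,dx.\tag{5}$$

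The process $e^{-c|W_t|-c^2t}$ is the minimum of the two martingales $e^{\pm cW_t-c^2t}$, so it is a supermartingale. Since $W_{\tau_T}>0$, (b) gives
$$|\psi^T_\mu(x)|\le Ce^{-c\mu}\,\mathbb E_x\big[e^{-c|W_{\tau_T}|-c^2\tau_T};\ \tau_T<\infty\big]\le Ce^{-c\mu-c|x|}.$$
The same bound holds for $\phi^T$. Together with (c), this bounds the integrand of (5) by
$$Ce^{-c(\lambda+\mu+|x|)/2},\qquad\text{with $C$ independent of $T$}.\tag{6}$$

### Step 4. The limit

Take $T=T_n=\{\pm j2^{-n}:1\le j\le4^n\}$. These sets increase to a dense subset of $\mathbb R$. By path continuity, $F_{T_n}\to F^{a,b}(r)$, and almost surely
$$\tau_{T_n}\downarrow\tau:=\inf\{t>0:W_t>0\}<\infty.$$
By (b) and bounded convergence, $\psi^{T_n}_\mu(x)\to\mathbb E_x\psi_\mu(\tau,W_\tau)$.

This limit equals $\psi_\mu(|x|)$. For $x>0$ this is clear, since $\tau=0$. For $x<0$ we have $W_\tau=0$ and the classical formula $\mathbb E_xe^{-u^2\tau}=e^{-|x|u}$. That formula holds for $|\arg u|<\pi/4$, hence on $\Gamma$, and we insert it in (2). Likewise $\phi^{T_n}_\lambda(x)\to\phi_\lambda(|x|)$.

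The integrand of (5) therefore tends to
$$\begin{cases}\phi_\lambda(x)\psi_\mu(x),&x>0,\\ \phi_\lambda(-x)\psi_\mu(x)+\phi_\lambda(x)\psi_\mu(-x)-\phi_\lambda(-x)\psi_\mu(-x),&x<0.\end{cases}$$
On integration, the first line cancels the last term of the second. By (6) and dominated convergence,
$$H_{T_n}(\lambda,\mu)\longrightarrow\int_{\mathbb R}\phi_\lambda(-x)\psi_\mu(x)\,dx=\int_\Gamma e^{2w^3/3-(\lambda+\mu+2r)w}\frac{R(w)}{R(-w)}\,[dw].$$
The last equality is Parseval's formula. Indeed, on the line $\operatorname{Re}u=c/2$, (2) exhibits $e^{cx/2}\psi_\mu(x)$ and $e^{cx/2}\phi_\lambda(x)$ as Fourier transforms of Schwartz functions.

Finally, $R(w)/R(-w)=\Theta_a(w)\Theta_b(w)$, and (6) lets us apply (D2). Hence $F^{a,b}(r)=D[e_r\Theta_a\Theta_b]$. ∎

In particular, $F^{a,b}$ depends only on the concatenation of $a$ and $b$. From now on we take $a$ empty and write $F^b(r)=D[e_r\Theta_b]$ and $\Delta(b)=\prod_{j<k}(b_k-b_j)$.

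## 3. The Painlevé II formula

Let $q$ be the Hastings–McLeod solution of $q''=2q^3+xq$, with $q\sim\operatorname{Ai}$ at $+\infty$. Let $f(x,w)$ and $g(x,w)$ solve the Lax pair
$$\partial_x\binom fg=\begin{pmatrix}0&q\\q&-w\end{pmatrix}\binom fg,\qquad \partial_w\binom fg=\begin{pmatrix}q^2&-wq-q'\\-wq+q'&w^2-x-q^2\end{pmatrix}\binom fg,$$
with $f(x,0)=g(x,0)=\exp(-\int_x^\infty q)$. This is the normalization of [B], up to the signs of $q$ and $g$, and is the one used in the proof in [LNR]. (The initial value is misprinted in the arXiv text of [LNR].) Write $f_\beta=f(2^{2/3}r,2^{1/3}\beta)$, and similarly $g_\beta$.

**Theorem 2** ([LNR, Theorem 2]). *For distinct $b_j$,*
$$\frac{\Delta(b)\,F^b(r)}{F_1(2^{2/3}r)}=\det\big[(b_j+\partial_r)^{k-1}(f_{b_j}-g_{b_j})\big]_{j,k=1}^m=\det\big[b_j^{k-1}\big(f_{b_j}+(-1)^kg_{b_j}\big)\big]_{j,k=1}^m.$$
*When parameters coincide, $F^b$ is obtained by taking limits.*

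Like [LNR], we use the known resolvent formulas for $f$ and $g$ [B, Theorems 1.1–1.2 and the remark after Lemma 1.4]. With $B=H_{e_r}$ and $\chi_\beta(x)=\int_\Gamma\frac{e_r(w)e^{-xw}}{\beta-w}[dw]$ for $\beta>c$, they read
$$f_\beta=1-\big(B(I-B^2)^{-1}\chi_\beta\big)(0),\qquad g_\beta=\big((I-B^2)^{-1}\chi_\beta\big)(0).\tag{7}$$
The proof in [LNR] goes through inductive column operations and an LU decomposition of the Vandermonde matrix. We use one partial fraction expansion and one commutation relation. The latter is an instance of the dressing method [ZS].

*Proof.* Let $\mathcal H=L^2(\Gamma,e^{-|w|}|dw|)$. Define Hilbert–Schmidt operators $\mathsf E:L^2(\mathbb R_+)\to\mathcal H$ and $\mathsf M:\mathcal H\to L^2(\mathbb R_+)$ by
$$\mathsf Eh(z)=\int_0^\infty e^{-xz}h(x)\,dx,\qquad \mathsf MY(x)=\int_\Gamma e_r(w)e^{-xw}Y(w)[dw].$$
Then $\mathsf{ME}=B$, and $\mathcal K=\mathsf{EM}$ is given by
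$$\mathcal KY(z)=\int_\Gamma\frac{e_r(w)Y(w)}{w+z}[dw].$$
This expression makes sense for every $z\notin-\Gamma$. Since $\det(I-\mathcal K)=F_1(2^{2/3}r)>0$, each polynomial $Q$ determines a unique function $Y_Q$ on $\mathbb C\setminus(-\Gamma)$ with $Y_Q|_\Gamma\in\mathcal H$ and
$$Y_Q=Q+\mathcal KY_Q.$$

*Partial fractions.* Put $\Pi(z)=\prod_j(b_j+z)$. The operator $H_{e_r\Theta_b}$ is the product of the Hilbert–Schmidt operators $\mathsf M\,\Pi(-w)^{-1}$ and $\Pi(z)\,\mathsf E$. Reversing their order gives the kernel
$$\frac{\Pi(z)}{\Pi(-w)}\,\frac{e_r(w)}{w+z}=\frac{e_r(w)}{w+z}-\sum_j\ell_j(z)\frac{e_r(w)}{w-b_j},$$
where the $\ell_j$ are the Lagrange polynomials for the nodes $-b_1,\dots,-b_m$. This is a perturbation of $\mathcal K$ of rank $m$, so
$$\frac{F^b(r)}{F_1(2^{2/3}r)}=\det\big[\delta_{jk}+\mathcal KY_{\ell_k}(-b_j)\big]=\det\big[Y_{\ell_k}(-b_j)\big]=\frac{\det[Y_{Q_k}(-b_j)]}{\det[Q_k(-b_j)]}.\tag{8}$$
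By linearity, the last equality holds for any basis $Q_1,\dots,Q_m$ of the polynomials of degree less than $m$.

*Commutation.* Since $\partial_re_r=-2we_r$,
$$(\partial_r-z)\,\mathcal KY=\mathcal K\big((\partial_r-w)Y\big)-\int_\Gamma e_rY\,[dw].$$
The last term does not depend on $z$. The function $Y_1=1+\mathcal KY_1$ is smooth in $r$, and its $r$-derivatives are bounded on $\Gamma$, so we may apply this relation to it repeatedly. By induction,
$$(\partial_r-z)^{k-1}Y_1=Y_{Q_k},\qquad Q_k(z)=(-z)^{k-1}+\text{lower-order terms},$$
with coefficients depending on $r$. For this basis, the right side of (8) is
$$\Delta(b)^{-1}\det\big[(b_j+\partial_r)^{k-1}Y_1(-b_j)\big].$$

*Identification.* On $\Gamma$ we have $Y_1=1+\mathsf E(I-B)^{-1}\alpha$, where $\alpha=\mathsf M1=B(\cdot,0)$. Using the symmetry of $B$ and then (7),
$$Y_1(-\beta)=1-\chi_\beta(0)-\langle\chi_\beta,(I-B)^{-1}\alpha\rangle=1-\big((I-B)^{-1}\chi_\beta\big)(0)=f_\beta-g_\beta .$$
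This proves the first formula.

For the second, put $h_k=\beta^{k-1}(f_\beta+(-1)^kg_\beta)$. The first Lax equation gives
$$(\beta+\partial_r)h_k=h_{k+1}+(-1)^k2^{2/3}q(2^{2/3}r)\,h_k.$$
So $(\beta+\partial_r)^{k-1}h_1$ is $h_k$ plus a combination of $h_1,\dots,h_{k-1}$ with coefficients independent of $\beta$, and the two determinants agree. Finally, $F^b$ is continuous in $b$ by (D2). ∎

## 4. The KPZ fixed point

For positive rates $v=(v_1,\dots,v_N)$, let $W_1,\dots,W_N$ be independent two-sided Brownian motions with drifts $-2v_k$. Put $Z_0=0$ and
$$Z_k(t)=\sup_{s\le t}\big(Z_{k-1}(s)+W_k(t)-W_k(s)\big).$$
By Skorokhod's formula, this is the stationary system in which $Z_k$ is reflected upwards off $Z_{k-1}$. Its top path is
$$Z^v(t)=\sup_{s\le t}L(s,t),\qquad L(s,t)=\max_{s=t_0\le\dots\le t_N=t}\sum_k\big(W_k(t_k)-W_k(t_{k-1})\big).$$
Let $v_*=\min_k v_k$. The law of large numbers gives $L(s,t)\le-2v_*(t-s)+o(|s|+|t|)$. Hence, almost surely, $Z^v$ is finite and
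$$L(-t,0)\to-\infty\ \text{ as }t\to\infty,\qquad Z^v(t)=o(|t|)\ \text{ as }|t|\to\infty.\tag{9}$$

Let $\mathfrak h(t,x;\mathfrak h_0)$ denote the KPZ fixed point started from $\mathfrak h_0$.

**Theorem 3** ([LNR, Theorem 3]). $\ \mathbb P\big(\mathfrak h(1,0;Z^b)\le r\big)=F^b(r)$.

The proof in [LNR] uses exact formulas for TASEP started from PushTASEP data, followed by two trace-norm limits. We instead use two standard facts, neither of which involves wanderers.

**(V)** [MQR, Theorem 4.18] For continuous $\mathfrak h_0$ of at most linear growth, $\mathfrak h(1,0;\mathfrak h_0)$ has the law of $\sup_x(\mathfrak h_0(x)+\mathcal A_2(x)-x^2)$, with $\mathcal A_2$ independent of $\mathfrak h_0$.

**(L)** ([OY, CH]; see [DOV, §2]) Let $\mathcal L_n(t)$ be the last passage value on $[0,t]$ through $n$ independent standard Brownian motions. Then, in law and locally uniformly in $x$,
$$n^{1/6}\big(\mathcal L_n(1-2xn^{-1/3})-2\sqrt n+2xn^{1/6}\big)\longrightarrow\mathcal A_2(x)-x^2.$$

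The next lemma is known: it follows from [FW, Theorem 2] and [R, Theorem 3]. We give a direct proof, using a determinant of the type used in [FW].

**Lemma 4.** *For $u>0$ and $c<v_*$, $\ \mathbb P(Z^v(0)\le u)=D[e^{-2uw}\Theta_v]$.*

*Proof.* The left side is monotone in $u$ and in each $v_k$, and the right side is continuous. So we may take the $v_k$ distinct and compute $\mathbb P(Z^v(0)<u)$.

Let $u-y_k(t)$ be the last passage value on $[-t,0]$ through $W_k,\dots,W_N$. The processes $y_1\le\dots\le y_N$ start at $u$. Each $y_k$ is a Brownian motion with drift $2v_k$, reflected downwards off $y_{k+1}$ if $k<N$. By (9), $y_1(t)\to\infty$, and $Z^v(0)<u$ exactly when $y_1$ never hits $0$.

With $Q_k(z)=\prod_{i<k}(z-v_i)$, put
$$G(y)=\frac{e^{-\sum_kv_ky_k}}{\Delta(v)}\det\big[Q_k(v_j)e^{v_jy_k}-Q_k(-v_j)e^{-v_jy_k}\big]_{j,k=1}^N .$$
This is a linear combination of the exponentials $\exp\sum_jv_j(\pm y_{\pi(j)}-y_j)$, over permutations $\pi$ and choices of signs. It has four properties.

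- $\sum_k(\partial_k^2+2v_k\partial_k)G=0$, because each exponential satisfies this equation.
- $\partial_kG=0$ when $y_k=y_{k+1}$, because $\partial_k$ replaces $Q_k$ by $Q_{k+1}$, making two columns equal.
- $G=0$ when $y_1=0$, because the first column vanishes.
- $G=1+O(e^{-2v_*y_1})$ on $0\le y_1\le\dots\le y_N$. Indeed, a plus sign at $j$ requires $Q_{\pi(j)}(v_j)\ne0$, that is, $\pi(j)\le j$. So every summand of the exponent is nonpositive, and a minus sign contributes at most $-2v_*y_1$. If all signs are plus, then $\pi$ is the identity and the term equals $1$.

By Itô's formula, $G(y(t))$ stopped when $y_1=0$ is a bounded martingale. Its limit is the indicator that $y_1$ never hits $0$. The required probability is therefore
$$G(u,\dots,u)=\frac{\det[Q_k(v_j)-e^{-2uv_j}Q_k(-v_j)]}{\det[Q_k(v_j)]}=\det\Big[\delta_{jk}-\frac{e^{-2uv_j}\prod_i(v_i+v_j)}{(v_j+v_k)\prod_{i\ne k}(v_i-v_k)}\Big],$$
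where we changed to the Lagrange basis for the nodes $v_j$.

On the other hand, taking residues gives
$$H_{e^{-2uw}\Theta_v}(x,y)=\sum_jc_je^{-(x+y)v_j},\qquad c_j=\frac{e^{-2uv_j}\prod_i(v_i+v_j)}{\prod_{i\ne j}(v_i-v_j)}.$$
So $D[e^{-2uw}\Theta_v]=\det[\delta_{jk}-c_j/(v_j+v_k)]$. The two matrices are conjugate by a diagonal matrix. ∎

**Lemma 5.** *Append to $b$ the rate $\nu=\nu_n$, repeated $n$ times, where $\nu^3/n\to1$. Then for every $r$,*
$$\mathbb P\big(Z^{(b,\nu,\dots,\nu)}(0)\le n/\nu+r\big)\longrightarrow F^b(r).$$

*Proof.* For large $n$, Lemma 4 gives the probability as $D[e^{h_n(w)-2rw}\Theta_b]$, where
$$h_n(w)=n\log\frac{\nu+w}{\nu-w}-\frac{2nw}\nu,\qquad h_n'(w)=\frac{2n}{\nu^3}\cdot\frac1{w^{-2}-\nu^{-2}}.$$
Thus $h_n(w)\to2w^3/3$ locally uniformly.

Outside a bounded part of the upper ray of $\Gamma$, we have $\arg w\in[\pi/6,\pi/4]$. There $e^{i\pi/4}h_n'(w)$ has argument in $[7\pi/12,5\pi/4]$ and modulus at least $(n/\nu^3)\min(|w|,\nu)^2$. Once $|w|$ and $n$ exceed a fixed constant, $\operatorname{Re}h_n$ therefore decreases along the ray at rate at least $2|r|+1$. The lower ray is symmetric.

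So $|e^{h_n(w)-2rw}\Theta_b(w)|\le Ce^{-|w|}$ on $\Gamma$, uniformly in large $n$. Dominated convergence and (D2) finish the proof. ∎

*Proof of Theorem 3.* Let $L_n(s,t)$ be the last passage value through $n$ further driftless Brownian motions, independent of $Z^b$. Put $\theta=n^{1/3}$, $t_n=\theta/2$, and
$$X_n(x)=L_n(x,t_n)-2\theta(t_n-x)-\theta^2,\qquad x\le t_n .$$
By time reversal, Brownian scaling and (L), $X_n(x)\to\mathcal A_2(x)-x^2$ in law, locally uniformly. Giving the new motions the drift $-2(\theta+\eta)$, for a fixed real $\eta$, we have
$$\sup_{x\le t_n}\big(Z^b(x)+X_n(x)+2\eta x\big)=Z^{(b,\theta+\eta,\dots,\theta+\eta)}(t_n)-(\theta^2-\eta\theta).\tag{10}$$

First take $\eta=0$. By stationarity and Lemma 5,
$$\mathbb P\big(\sup_x(Z^b(x)+X_n(x))\le r\big)\longrightarrow F^b(r).\tag{11}$$

Next apply (10) with $b$ empty and $\eta=\pm1$. Since $\theta^2-\eta\theta=n/(\theta+\eta)+O(1)$, Lemma 5 shows that $M_n=\sup_x(X_n(x)+2|x|)$ is tight. Now
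$$\sup_{|x|>\rho}\big(Z^b(x)+X_n(x)\big)\le M_n+\sup_{|x|>\rho}\big(Z^b(x)-2|x|\big),$$
and by (9) the last term tends to $-\infty$ almost surely as $\rho\to\infty$. Restricting the supremum in (11) to $|x|\le\rho$ thus changes the probability by an amount that tends to $0$ as $\rho\to\infty$, uniformly in large $n$.

The restricted supremum converges in law as $n\to\infty$. Letting $\rho\to\infty$ afterwards, we find that $S=\sup_x(Z^b(x)+\mathcal A_2(x)-x^2)$ satisfies
$$\mathbb P(S<r)\le F^b(r)\le\mathbb P(S\le r)\qquad\text{for all }r.$$
Since $F^b$ is continuous, it is the distribution function of $S$. Now apply (V). ∎
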